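\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\YI}{Y\times I}
\newcommand{\tp}[1]{{}^t\!#1}

\begin{document}

\title{A short proof of boundary regularity\\ for Dirac--type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the regularity theorem of Bartnik and
Chru\'sciel: for first order elliptic systems of boundary Dirac type,
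with Sobolev coefficients and spectral graph boundary conditions, weak
$L^2$ solutions are $H^1$ up to the boundary. The weak solution is
compared with a least squares approximation, which supplies its own
test function. One inequality then handles the variable coefficients,
both in the interior and at the boundary. No solution formula,
iteration, mollifier or trace of negative order is needed. The
Fredholm alternative follows as an application.
\end{abstract}

\tableofcontents

\section{Introduction}

Spinorial proofs of mass inequalities for black holes
\cite{GHHP,Herzlich} require solutions of a Dirac equation with a
pointwise or a spectral boundary condition. Hilbert space methods
provide them, once it is known that weak solutions have square
integrable derivatives up to the boundary. This \emph{weak-strong}
property is the main theorem of Bartnik and Chru\'sciel
\cite[Theorem~6.4]{BC}. Their boundary conditions are graphs over the
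negative spectral subspace of a boundary operator. In dimension
$n\ge3$ the leading coefficients need only be in $W^{1,n}\cap C^0$,
and the remaining ones in $L^n$, with similar conditions on the
boundary.

The proof in \cite{BC} goes through an existence theory. A product
problem on a collar is solved by integral formulas, which are
estimated separately on four parts of the spectrum. The perturbed
problem and its adjoint are then solved by iteration, and a uniqueness
argument identifies the weak solution with the constructed one. A
parallel construction on the torus gives interior regularity. The
later approach of Ballmann, Br\"uning and Carron \cite{BBC} and of
B\"ar and Ballmann \cite{BB}, extended in \cite{BBan}, first determines
the boundary values of the whole maximal domain, which form a space of
mixed Sobolev order $\pm\frac12$. This yields much more information
about boundary conditions. However, it assumes Lipschitz or smooth
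coefficients, and so does not cover the theorem of \cite{BC}.

In this paper we prove that theorem, with its estimate and in its full
generality (Theorem~\ref{main}), without either of these
preliminaries. Write the operator as $L_0+B$, where $L_0$ has frozen
coefficients. Given a weak solution $u$, let $v$ minimise
\[
   \|u-v\|^2+t\,\|L_0v\|^2
\]
among the $H^1$ fields which satisfy the boundary condition. The
Euler--Lagrange equation shows that $L_0v$ is an admissible test
function, and testing with it bounds $v$ in $H^1$ as $t\to0$. The only
input is the weak-strong property of $L_0$ and its adjoint. In the
interior this is Plancherel's theorem. At the boundary it follows by
squaring a scalar differential equation, which we never have to solve.

Most of the ingredients have a history. The abstract statement which
the least squares argument proves, Theorem~\ref{ls}, is a form of the
perturbation theorem of Hess and Kato \cite{HK}, a relative of the
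Kato--Rellich theorem. The minimiser is the projection onto a graph
used by von Neumann \cite{vN}, familiar also as Tikhonov or Yosida
regularisation; related graph methods are applied to perturbation
theorems in \cite{PST,ST}. The closest precedent for our strategy is
the work of Br\"uning and Lesch \cite{BL}, who reduce smooth variable
coefficients to the product case by the Kato--Rellich theorem, for
self-adjoint problems defined by projections. The energy identity of
\S\ref{secB} comes from \cite{APS,BC}, and the observation that the
negative part of a solution is regular regardless of the boundary
condition underlies \cite{BBC,BB}. What is offered here is the proof by
a single test function, a direct treatment of the product problem, and
the fact that these two suffice for Sobolev coefficients.

The least squares argument is given in \S\ref{secA}. It yields
interior regularity in \S\ref{secIR}, and hence the eigenfunction
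expansion of the boundary operator in \S\ref{secSC}. We apply it on a
cylinder in \S\ref{secB}, and deduce the main theorem in
\S\ref{secC}. Up to that point we quote only basic Hilbert space
theory, including the spectral theorem for operators with compact
resolvent, and the theorems of Plancherel, Sobolev and Rellich. In
\S\ref{secF} we derive the solvability criterion by a standard
argument.

\section{The weak-strong property}
\label{secA}

In this section we show that the weak-strong property survives small
perturbations. Let $X$ be a real Hilbert space with inner product
$(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $V,V^\dagger$ be dense
subspaces. Linear maps $L:V\to X$ and $L^\dagger:V^\dagger\to X$ are
\emph{formally adjoint} if $(Lv,\phi)=(v,L^\dagger\phi)$ for all
$v\in V$, $\phi\in V^\dagger$.

\begin{Definition}
Given such a pair and $f\in X$, we call $u\in X$ a \emph{weak
solution} of $Lu=f$ if
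\begin{equation}\label{weak}
   (u,L^\dagger\phi)=(f,\phi)\qquad\forall\,\phi\in V^\dagger .
\end{equation}
$L$ has the \emph{weak-strong property} if, for every $f$, all weak
solutions lie in $V$. The same terms apply to $L^\dagger$, with $V$ and
$V^\dagger$ exchanged.
\end{Definition}

A weak solution which lies in $V$ satisfies $Lu=f$, since $V^\dagger$
is dense. Thus if $L$ has the weak-strong property, its graph is the
set of pairs $(u,f)$ satisfying \eqref{weak}, and is closed in
$X\times X$.

\begin{Theorem}\label{ls}
Let $L_0,L_0^\dagger$ and $B,B^\dagger$ be two formally adjoint pairs
defined on $V,V^\dagger$. Suppose that $L_0$ and $L_0^\dagger$ have the
weak-strong property, and that
\begin{equation}\label{rel}
   \|Bv\|\le\theta\|L_0v\|+C\|v\|,\qquad
   \|B^\dagger\phi\|\le\theta\|L_0^\dagger\phi\|+C\|\phi\|
\end{equation}
for all $v\in V$, $\phi\in V^\dagger$, where $0\le\theta<1$ and $C\ge0$.
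Then every weak solution of $(L_0+B)u=f$ lies in $V$, and
\begin{equation}\label{lsest}
   (1-\theta)\|L_0u\|\le\|f\|+C\|u\| .
\end{equation}
\end{Theorem}

\begin{proof}
Fix $t>0$. Projecting $(u,0)$ orthogonally onto the closed graph of
$\sqrt t\,L_0$, we obtain $v\in V$ which minimises
$\|u-v\|^2+t\|L_0v\|^2$. Write
\[
   u=v+tw,\qquad \phi=L_0v .
\]
The Euler--Lagrange equation reads $(\phi,L_0z)=(w,z)$ for all
$z\in V$. It says that $\phi$ is a weak solution of
$L_0^\dagger\phi=w$, so $\phi\in V^\dagger$. Taking $z=v$ gives
$(v,w)=\|\phi\|^2\ge0$, whence $\|v\|\le\|u\|$ and $t\|w\|\le\|u\|$.

Now test the equation for $u$ with $\phi$, and use \eqref{rel}:
\begin{align*}
   \|\phi\|^2+t\|w\|^2=(u,L_0^\dagger\phi)
   &=(f,\phi)-(Bv,\phi)-t(w,B^\dagger\phi)\\
   &\le\theta\bigl(\|\phi\|^2+t\|w\|^2\bigr)
       +\bigl(\|f\|+2C\|u\|\bigr)\|\phi\| .
\end{align*}
Hence $\|\phi\|^2+t\|w\|^2\le R^2$, where
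$R=(\|f\|+2C\|u\|)/(1-\theta)$. In particular $\|L_0v\|\le R$ and
$\|u-v\|\le R\sqrt t$.

For $\psi\in V^\dagger$ we therefore have
$|(v,L_0^\dagger\psi)|\le R\|\psi\|$, and letting $t\to0$ gives
$|(u,L_0^\dagger\psi)|\le R\|\psi\|$. By the Riesz theorem $u$ is a
weak solution of $L_0u=g$ for some $g\in X$, so $u\in V$. Then
$L_0u=f-Bu$, and \eqref{lsest} follows from \eqref{rel}.
\end{proof}

\section{Interior regularity}
\label{secIR}

In this section we apply Theorem~\ref{ls} with $L_0$ a constant
coefficient operator on $\R^n$. Let $E,F$ be real vector bundles of
rank $N$, with inner products, over a smooth $n$-manifold $M$. Put
$n^*=n$ for $n\ge3$ and $n^*=2$ for $n=1$; for $n=2$ let $n^*$ be any
fixed number in $(2,3)$. We consider an operator $\cL$ from sections of
$E$ to sections of $F$, and a measure $dv_M$. In local coordinates and
orthonormal frames we assume
\begin{equation}\label{coef}
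\begin{gathered}
   \cL=a^j\partial_j+b,\qquad dv_M=\gamma\,dx^1\cdots dx^n,\quad\gamma>0,\\
   a^j,\gamma\in W^{1,n^*}_\loc\cap C^0,\qquad b\in L^{n^*}_\loc ,
\end{gathered}
\end{equation}
together with the ellipticity condition
\begin{equation}\label{ell}
   \xi_ja^j(p)\ \text{is invertible for all $p\in M$ and $0\ne\xi\in\R^n$.}
\end{equation}
The formal adjoint
\begin{equation}\label{adj}
   \cL^\dagger\phi=-\gamma^{-1}\partial_j(\gamma\,\tp a^j\phi)+\tp b\,\phi
\end{equation}
satisfies the same conditions. Terms of order zero are controlled by
the following familiar observation, which is also used in \cite{BC}.

\begin{Lemma}\label{mult}
Let $\Omega$ be $\R^n$ or a compact $n$-manifold, possibly with
boundary, and let $m\in L^{n^*}(\Omega)$. For each $\epsilon>0$ there
is $C$ such that
\[
   \|mv\|_{L^2}\le\epsilon\|v\|_{H^1}+C\|v\|_{L^2}
   \qquad\forall\,v\in H^1(\Omega).
\]
\end{Lemma}

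\begin{proof}
Let $m_C$ equal $m$ where $|m|>C$, and zero elsewhere. The H\"older and
Sobolev inequalities give
$\|mv\|_{L^2}\le c_\Omega\|m_C\|_{L^{n^*}}\|v\|_{H^1}+C\|v\|_{L^2}$,
and $\|m_C\|_{L^{n^*}}\to0$ as $C\to\infty$.
\end{proof}

Thus $\cL$ and $\cL^\dagger$ map $H^1_\loc$ continuously to $L^2_\loc$.
Also, multiplication by a matrix in $W^{1,n^*}_\loc\cap C^0$ preserves
$H^1_\loc$, so frame changes of this class may be allowed. We write
$H^1_c(M)$ for the compactly supported $H^1$ sections.

\begin{Theorem}\label{interior}
Suppose $M$ has no boundary and \eqref{coef}, \eqref{ell} hold. Let
$u,f\in L^2_\loc(M)$ satisfy
\[
   \int_M\langle u,\cL^\dagger\phi\rangle\,dv_M
   =\int_M\langle f,\phi\rangle\,dv_M\qquad\forall\,\phi\in H^1_c(M).
\]
Then $u\in H^1_\loc(M)$ and $\cL u=f$. Each $p\in M$ has neighbourhoods
$U'\subset U\Subset M$ such that
\begin{equation}\label{intest}
   \|u\|_{H^1(U')}\le c\,\bigl(\|f\|_{L^2(U)}+\|u\|_{L^2(U)}\bigr),
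\end{equation}
with $U',U,c$ independent of $u$ and $f$.
\end{Theorem}

\begin{proof}
Work in a chart about $p$. After multiplying $a^j,b,f$ by $\gamma$ we
may assume $\gamma=1$. Take $X=L^2(\R^n;\R^N)$,
$V=V^\dagger=H^1(\R^n;\R^N)$ and $L_0=a^j(p)\partial_j$. By \eqref{ell}
there is $\eta>0$ such that $\xi_ja^j(p)$ and its transpose have
inverses of norm at most $(\eta|\xi|)^{-1}$. Plancherel's theorem then
shows that $L_0$ and $L_0^\dagger$ have the weak-strong property, and
that $\|L_0v\|$ and $\|L_0^\dagger v\|$ are at least
$\eta\|\partial v\|$.

Choose a ball $U$ about $p$, relatively compact in the chart, on which
$\sum_j|a^j-a^j(p)|\le\eta/4$. Choose $\chi,\zeta\in C_c^\infty(U;[0,1])$
with $\chi=1$ near $p$ and $\zeta=1$ near the support of $\chi$, and set
$B=\zeta\,(\cL-L_0)$. The first order terms of $Bv$ and of $B^\dagger v$
have norm at most $\frac\eta4\|\partial v\|$, and the other
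coefficients are in $L^{n^*}(\R^n)$. By Lemma~\ref{mult}, \eqref{rel}
holds with $\theta=\frac12$.

Testing with $\chi\phi$, where $\phi\in H^1(\R^n)$, shows that $\chi u$
is a weak solution of
\[
   (L_0+B)(\chi u)=\chi f+(\partial_j\chi)\,a^ju .
\]
Theorem~\ref{ls} gives all the assertions.
\end{proof}

\section{Spectral boundary conditions}
\label{secSC}

In this section we describe the boundary conditions of \cite{BC}. They
are formulated in terms of the following eigenfunction expansion.

\begin{Proposition}\label{spec}
Let $Y$ be a compact manifold without boundary, and let $A=A^\dagger$
be an operator on a bundle over $Y$ which satisfies \eqref{coef} and
\eqref{ell} in dimension $\dim Y$. Then $L^2(Y)$ has an orthonormal
basis $\{e_\alpha\}_{\alpha\in\Lambda}\subset H^1(Y)$ with
$Ae_\alpha=\lambda_\alpha e_\alpha$, $\lambda_\alpha\in\R$. A section
$h=\sum h_\alpha e_\alpha$ is in $H^1(Y)$ exactly when
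$\sum(1+\lambda_\alpha^2)h_\alpha^2$ is finite, and this sum is
comparable to $\|h\|^2_{H^1(Y)}$.
\end{Proposition}

\begin{proof}
$A$ is symmetric on $H^1(Y)$, and by Theorem~\ref{interior} the domain
of its Hilbert space adjoint is contained in $H^1(Y)$. So $A$ is
self-adjoint. By \eqref{intest} and a finite covering, its graph norm
is equivalent to the $H^1$ norm. Its resolvent is therefore compact, by
Rellich's theorem, and the spectral theorem applies. (If $\dim Y=0$,
then $A$ is just a symmetric matrix.)
\end{proof}

Fix $\kappa>0$ and a partition $\Lambda=\Lambda^+\sqcup\Lambda^-$ with
$\lambda_\alpha>-\kappa$ on $\Lambda^+$ and $\lambda_\alpha<\kappa$ on
$\Lambda^-$. Thus the indices with $|\lambda_\alpha|<\kappa$ may be
distributed at will. Let $P$ and $Q=1-P$ be the orthogonal projections
of $L^2(Y)$ belonging to $\Lambda^+$ and $\Lambda^-$. Set
\[
   \mu_\alpha=\max(|\lambda_\alpha|,\kappa),\qquad
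   |h|_{1/2}^2=\sum_{\alpha}\mu_\alpha h_\alpha^2 ,
\]
and let $H^{1/2}_*(Y)$ be the space of sections with
$|h|_{1/2}<\infty$.

Let $K:QL^2(Y)\to PL^2(Y)$ be a bounded linear map with adjoint
$K^\dagger$. We assume that for some constant $k$, which we take to be
at least $1$,
\begin{equation}\label{K}
   |KQh|_{1/2}\le k\,|Qh|_{1/2},\qquad
   |K^\dagger Ph|_{1/2}\le k\,|Ph|_{1/2}
   \qquad\forall\,h\in H^{1/2}_*(Y).
\end{equation}
The boundary condition prescribes the value of
\[
   \cK:=P-KQ
\]
on the trace of the solution.

\section{Boundary regularity}
\label{secB}

In this section we apply Theorem~\ref{ls} on the cylinder $\YI$, where
$I=[0,\delta]$ has coordinate $x$. All that is used about $A$ is that
it is diagonal in an orthonormal basis $\{e_\alpha\}$. We take
$X=L^2(\YI)$, with the product measure, and write $(\cdot,\cdot)_Y$ for
the inner product of $L^2(Y)$.

Let $H^1_*$ be the space of fields $u=\sum u_\alpha(x)e_\alpha$ with
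$u_\alpha\in H^1(I)$ and
\[
   \|u\|_1^2:=\sum_\alpha\int_I
      \bigl((u_\alpha')^2+\mu_\alpha^2u_\alpha^2\bigr)\,dx<\infty .
\]
Integrating the derivative of $(1-x/\delta)\mu_\alpha u_\alpha^2$ and
summing over $\alpha$ gives
\begin{equation}\label{trace}
   |u(0)|_{1/2}^2\le\bigl(1+(\kappa\delta)^{-1}\bigr)\|u\|_1^2 ,
\end{equation}
and likewise at $x=\delta$. Conversely, as in \cite{BBC}, we extend
$h\in H^{1/2}_*(Y)$ by
$\cE h=\sum e^{-\mu_\alpha x}h_\alpha e_\alpha$; direct integration
shows $\|\cE h\|_1\le|h|_{1/2}$.

The small eigenvalues are removed once and for all by defining
\[
   A_0e_\alpha=\pm\mu_\alpha e_\alpha\quad(\alpha\in\Lambda^\pm),\qquad
   L_0=\partial_x+A_0,\qquad L_0^\dagger=-\partial_x+A_0 .
\]
The difference $A-A_0$ is symmetric and has norm at most $2\kappa$ on
$L^2$. Integration by parts in each coefficient gives, for
$v,\phi\in H^1_*$,
\begin{equation}\label{green}
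   (v,L_0^\dagger\phi)-(L_0v,\phi)
   =(v(0),\phi(0))_Y-(v(\delta),\phi(\delta))_Y .
\end{equation}
Both boundary terms vanish if $v$ and $\phi$ lie respectively in
\begin{align*}
   V&=\{v\in H^1_*:\ Pv(0)=KQv(0),\ \ Qv(\delta)=0\},\\
   V^\dagger&=\{\phi\in H^1_*:\ Q\phi(0)=-K^\dagger P\phi(0),\ \ P\phi(\delta)=0\}.
\end{align*}
These spaces contain $\chi(x)e_\alpha$ for every
$\chi\in C_c^\infty(0,\delta)$, so they are dense in $X$.

\begin{Lemma}\label{product}
$L_0:V\to X$ and $L_0^\dagger:V^\dagger\to X$ have the weak-strong
property, and
\[
   \|v\|_1\le k\|L_0v\|\quad(v\in V),\qquad
   \|\phi\|_1\le k\|L_0^\dagger\phi\|\quad(\phi\in V^\dagger).
\]
\end{Lemma}

\begin{proof}
The substitution
\begin{equation}\label{swap}
   (A,P,Q,K)\longmapsto(-A,Q,P,-K^\dagger)
\end{equation}
preserves our assumptions, exchanges $V$ with $V^\dagger$, and turns
$L_0$ into $-L_0^\dagger$. So it is enough to consider a weak solution
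of $L_0u=f$.

Testing with $\chi e_\alpha$, $\chi\in C_c^\infty(0,\delta)$, shows that
$u_\alpha\in H^1(I)$ and $u_\alpha'\pm\mu_\alpha u_\alpha=f_\alpha$ for
$\alpha\in\Lambda^\pm$. Squaring and integrating,
\begin{equation}\label{energy}
   \int_I\bigl((u_\alpha')^2+\mu_\alpha^2u_\alpha^2\bigr)\,dx
   =\int_If_\alpha^2\,dx
    \pm\mu_\alpha\bigl(u_\alpha(0)^2-u_\alpha(\delta)^2\bigr).
\end{equation}
For $\alpha\in\Lambda^-$ we may also test with $xe_\alpha\in V^\dagger$,
which gives $u_\alpha(\delta)=0$. The sum of \eqref{energy} over
$\Lambda^-$ now shows that $Qu\in H^1_*$, and that $q=(Qu)(0)$
satisfies
\begin{equation}\label{minus}
   \|Qu\|_1^2+|q|_{1/2}^2=\|Qf\|^2 .
\end{equation}

For $\alpha\in\Lambda^+$ test with
\[
   \phi=(1-x/\delta)\,e_\alpha-\cE K^\dagger e_\alpha ,
\]
which is in $V^\dagger$ by \eqref{K}. Only the indices in
$\{\alpha\}\cup\Lambda^-$ occur in $\phi$. We may therefore replace $u$
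by $z=u_\alpha e_\alpha+Qu$, which is already known to be in $H^1_*$,
and $f$ by $L_0z$. Since $Qz(\delta)=0$ and $P\phi(\delta)=0$, formula
\eqref{green} gives
\[
   0=(z(0),\phi(0))_Y=u_\alpha(0)-(Kq,e_\alpha)_Y .
\]
The sum of \eqref{energy} over $\Lambda^+$ then yields
\[
   \|Pu\|_1^2\le\|Pf\|^2+|Kq|_{1/2}^2\le\|Pf\|^2+k^2|q|_{1/2}^2 .
\]
Thus $u\in H^1_*$ and $Pu(0)=Kq$, so $u\in V$. Adding $k^2$ times
\eqref{minus} to the last inequality gives $\|u\|_1\le k\|f\|$.
\end{proof}

\begin{Theorem}\label{cyl}
Let $B,B^\dagger:H^1_*\to X$ be linear maps such that, for all
$v,\phi\in H^1_*$,
\begin{equation}\label{small}
   (Bv,\phi)=(v,B^\dagger\phi),\qquad
   \max\bigl(\|Bv\|,\|B^\dagger v\|\bigr)\le\epsilon\|v\|_1+C\|v\| ,
\end{equation}
where $0\le\epsilon<1/k$ and $C\ge0$. Set $L=\partial_x+A+B$ and
$L^\dagger=-\partial_x+A+B^\dagger$. Suppose $u,f\in X$ and
$\sigma\in PH^{1/2}_*(Y)$ satisfy
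\begin{equation}\label{cylweak}
   (u,L^\dagger\phi)=(f,\phi)+(\sigma,\phi(0))_Y
   \qquad\forall\,\phi\in V^\dagger .
\end{equation}
Then $u\in H^1_*$, $Lu=f$, $\cK u(0)=\sigma$, $Qu(\delta)=0$, and
\[
   \|u\|_1\le c\,\bigl(\|f\|+|\sigma|_{1/2}+\|u\|\bigr),
   \qquad c=c(\kappa,k,\epsilon,C).
\]
\end{Theorem}

\begin{proof}
The field $s=\cE\sigma$ has $Qs=0$, $s(0)=\sigma$ and
$\|s\|_1\le|\sigma|_{1/2}$. By \eqref{green} and \eqref{small} it
satisfies \eqref{cylweak} with $Ls$ in place of $f$. Subtracting it
from $u$, we may assume $\sigma=0$. Now $L=L_0+(B+A-A_0)$. By
Lemma~\ref{product} the perturbation satisfies \eqref{rel}, with
$\theta=k\epsilon$ and with $C+2\kappa$ in place of $C$. So
Theorem~\ref{ls} gives $u\in V$, and the estimate follows from
\eqref{lsest} and $\|u\|_1\le k\|L_0u\|$.
\end{proof}

\begin{Remark}
This contains the regularity assertion of the abstract theorem
\cite[Theorem~5.11]{BC}. There $B=B_0+B_1$, with $B_1$ bounded on $L^2$
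and with $B_0,B_0^\dagger:H^1_*\to L^2$ of norm less than $1/c_4$. The
values given for $c_4$ exceed $\max(1,k)$, so \eqref{small} holds.
\end{Remark}

\section{Boundary regularity for first order systems}
\label{secC}

In this section we prove the main theorem, by checking \eqref{small} on
a thin collar. Let $M$ be a smooth $n$-manifold with compact boundary
$Y$; neither compactness of $M$ nor connectedness of $Y$ is required.
We regard $Y$ as part of $M$. Thus local conditions hold up to the
boundary, and a field $\phi\in H^1_c(M)$ may have a non-zero trace
$\phi_0$ on $Y$.

We assume \eqref{coef} and \eqref{ell}. As in \cite[\S\S5,6]{BC}, we fix
a collar $Y\times[0,1]$ with coordinates $(y^i,x)$, $x=x^n$, on which $E$
and its inner product are pulled back from $Y$ and $dv_M=dv_Y\,dx$. The
index $i$ runs from $1$ to $n-1$. Put
\[
   \nu=\tp a^n,\qquad \tilde a^i=(a^n)^{-1}a^i\big|_Y .
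\]
The conditions at the boundary, which are void if $n=1$, are
\begin{equation}\label{bdry}
   a^j\big|_Y\in W^{1,(n-1)^*}(Y),\qquad \tp{\tilde a}^i=-\tilde a^i .
\end{equation}
The second of these is the Dirac-type condition. It allows us to choose
an operator on $E|_Y$ of the local form
\begin{equation}\label{A}
   A=\tilde a^i\partial_i+\tilde c,\qquad\tilde c\in L^{(n-1)^*}(Y),
   \qquad A=A^\dagger\ \text{with respect to }dv_Y ,
\end{equation}
and we fix any such operator. It is elliptic by \eqref{ell}, and the
density of $dv_Y$ is in $W^{1,n^*}(Y)\subset W^{1,(n-1)^*}(Y)$, so
Proposition~\ref{spec} applies. Let $\kappa,P,Q,K,\cK$ be as in
\S\ref{secSC}.

\begin{Definition}[{\cite[Definition~6.3]{BC}}]
A section $u\in L^2_\loc(M)$ is a \emph{weak solution} of
\begin{equation}\label{bvp}
   \cL u=f,\qquad\cK u_0=\sigma
\end{equation}
if the identity
\begin{equation}\label{Mweak}
   \int_M\langle u,\cL^\dagger\phi\rangle\,dv_M
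   =\int_M\langle f,\phi\rangle\,dv_M+(\sigma,\nu\phi_0)_Y
\end{equation}
holds for every $\phi\in H^1_c(M)$ with
\begin{equation}\label{adjbc}
   (Q+K^\dagger P)(\nu\phi_0)=0 .
\end{equation}
\end{Definition}

\begin{Theorem}[{\cite[Theorem~6.4]{BC}}]\label{main}
Assume \eqref{coef}, \eqref{ell}, \eqref{K}, \eqref{bdry} and \eqref{A}.
Let $f\in L^2_\loc(M)$ and $\sigma\in PH^{1/2}_*(Y)$. Then every weak
solution $u$ of \eqref{bvp} belongs to $H^1_\loc(M)$ and satisfies
\eqref{bvp} in the strong sense. Furthermore
\begin{equation}\label{mainest}
   \|u\|_{H^1(Y\times[0,\delta/2])}\le c\,\bigl(
   \|f\|_{L^2(Y\times[0,\delta])}+|\sigma|_{1/2}
   +\|u\|_{L^2(Y\times[0,\delta])}\bigr),
\end{equation}
where $\delta\in(0,1]$ and $c$ depend only on $\kappa$, $k$ and the
coefficients.
\end{Theorem}

\begin{proof}
By Theorem~\ref{interior} we need only work on $\YI$, with
$I=[0,\delta]$. Proposition~\ref{spec}, applied on each slice
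$Y\times\{x\}$, shows that $H^1_*=H^1(\YI)$. The two norms are
equivalent, with constants independent of $\delta$.

Write $L=(a^n)^{-1}\cL=\partial_x+A+B$. Locally
$B=\beta^i\partial_i+\beta$, where
\[
   \beta^i=(a^n)^{-1}a^i-\tilde a^i,\qquad\beta=(a^n)^{-1}b-\tilde c .
\]
Let $B^\dagger$ be the formal adjoint, as in \eqref{adj}. The $\beta^i$
are continuous and vanish at $x=0$. Hence \eqref{coef}, \eqref{bdry}
and \eqref{A} give, in a fixed finite set of charts,
\[
   |Bv|+|B^\dagger v|\le\omega(x)\,|\partial v|
      +\bigl(m_1(y,x)+m_2(y)\bigr)|v| ,
\]
where $\omega(x)\to0$ as $x\to0$, $m_1\in L^{n^*}(Y\times[0,1])$ and
$m_2\in L^{(n-1)^*}(Y)$. Fix $\delta$ so small that the first term on
the right contributes at most $\|v\|_1/(4k)$ to the $L^2(\YI)$ norm.
Then apply Lemma~\ref{mult} to $m_1$ on $\YI$, and to $m_2$ on each
slice. This gives the inequality in \eqref{small}, with
$\epsilon=1/(2k)$. The identity in \eqref{small} holds because $B$
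differentiates only along $Y$, so that integration by parts produces no
boundary term.

Let $\chi(x)$ be smooth, equal to $1$ for $x\le\delta/2$ and to $0$ for
$x\ge3\delta/4$. If $\psi\in V^\dagger$, then $\phi=\chi\nu^{-1}\psi$
is in $H^1_c(M)$ and satisfies \eqref{adjbc}. Since
$\cL^\dagger=L^\dagger\nu$ by \eqref{adj}, we have
$\cL^\dagger\phi=\chi L^\dagger\psi-\chi'\psi$, and \eqref{Mweak}
becomes
\[
   (\chi u,L^\dagger\psi)
   =\bigl(\chi(a^n)^{-1}f+\chi'u,\ \psi\bigr)+(\sigma,\psi(0))_Y .
\]
Theorem~\ref{cyl}, applied to $\chi u$, completes the proof.
\end{proof}

\begin{Remark}
In \cite{BC} it is also assumed that $a^n$ is orthogonal, so that
$(a^n)^{-1}=\nu$, and that $b$ has a restriction in $L^{(n-1)^*}(Y)$.
Neither assumption was needed. Nor is the normalisation of the measure
essential. If $\gamma$ depends on $x$, and the density $\gamma|_Y$ of
$dv_Y$ is in $W^{1,(n-1)^*}(Y)$, then the test field
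$\phi=(\gamma|_Y/\gamma)\,\chi\nu^{-1}\psi$ leads to the same equation
for $\chi u$ in the product measure.
\end{Remark}

The adjoint problem is covered by the same argument.

\begin{Corollary}\label{coker}
Under the assumptions of Theorem~\ref{main}, let $\phi\in L^2_\loc(M)$
satisfy $\int_M\langle\phi,\cL u\rangle\,dv_M=0$ for all $u\in H^1_c(M)$
with $\cK u_0=0$. Then $\phi\in H^1_\loc(M)$, $\cL^\dagger\phi=0$, and
\eqref{adjbc} holds. If $M$ is compact, then
$\|\phi\|_{H^1(M)}\le c\|\phi\|_{L^2(M)}$, with $c$ independent of
$\phi$.
\end{Corollary}

\begin{proof}
In the interior apply Theorem~\ref{interior} to $\cL^\dagger$. On the
collar, taking $u=\chi v$ gives $(\chi\nu\phi,-Lv)=(\chi'\nu\phi,v)$ for
all $v\in V$. After the substitutions \eqref{swap} and
$B\mapsto-B^\dagger$, this is \eqref{cylweak} for the field
$\chi\nu\phi$, with $\sigma=0$. So Theorem~\ref{cyl} applies. For
compact $M$ add finitely many of the resulting local estimates.
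\end{proof}

\section{Fredholm properties}
\label{secF}

In this section we deduce the solvability criterion, keeping the
assumptions of Theorem~\ref{main}. We use Peetre's lemma \cite{Peetre}:
if $T$ is a bounded and $S$ a compact operator from one Hilbert space to
others, and $\|u\|\le c(\|Tu\|+\|Su\|)$ for all $u$, then $T$ has finite
dimensional kernel and closed range.

Let $\HH$ be a Hilbert space of sections of $E$ which is continuously
included in $H^1_\loc(M)$ and contains $H^1_c(M)$ as a dense subspace.
By \eqref{K} and \eqref{trace}, the map $u\mapsto\cK u_0$ is bounded from
$\HH$ to $PH^{1/2}_*(Y)$. Let $\cN$ be the space of sections
$\phi\in L^2(M)\cap H^1_\loc(M)$ which satisfy $\cL^\dagger\phi=0$ and
\eqref{adjbc}.

\begin{Theorem}\label{fred}
Suppose $\cL:\HH\to L^2(M)$ is bounded, and that for some compact
operator $S:\HH\to L^2(M)$,
\begin{equation}\label{global}
   \|u\|_\HH\le c\,\bigl(\|\cL u\|_{L^2(M)}+|\cK u_0|_{1/2}
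      +\|Su\|_{L^2(M)}\bigr)\qquad\forall\,u\in\HH .
\end{equation}
Then $(\cL,\cK):\HH\to L^2(M)\times PH^{1/2}_*(Y)$ has finite
dimensional kernel. Its range is the closed subspace of pairs
$(f,\sigma)$ with
\begin{equation}\label{crit}
   \int_M\langle f,\phi\rangle\,dv_M+(\sigma,\nu\phi_0)_Y=0
   \qquad\forall\,\phi\in\cN .
\end{equation}
\end{Theorem}

\begin{proof}
Let $\HH_\cK=\{u\in\HH:\cK u_0=0\}$. By Peetre's lemma,
$\cL:\HH_\cK\to L^2(M)$ has finite dimensional kernel and closed range.

For $u\in H^1_c(M)$ and $\phi\in\cN$, integration by parts and
\eqref{adjbc} give
\[
   \int_M\langle\cL u,\phi\rangle\,dv_M
   =-(u_0,\nu\phi_0)_Y=-(\cK u_0,\nu\phi_0)_Y .
\]
This extends by density to $u\in\HH$, so \eqref{crit} is necessary.

Conversely assume \eqref{crit}. Subtracting the image of
$\chi\cE\sigma\in H^1_c(M)$, we may suppose $\sigma=0$, so that
$f\perp\cN$. By Corollary~\ref{coker},
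$(\cL\HH_\cK)^\perp\subset\cN$. Since $\cL\HH_\cK$ is closed, it
contains $f$.
\end{proof}

\begin{Corollary}[{\cite[\S7]{BC}}]
If $M$ is compact, then
$(\cL,\cK):H^1(M)\to L^2(M)\times PH^{1/2}_*(Y)$ is a Fredholm operator,
whose range is given by \eqref{crit}.
\end{Corollary}

\begin{proof}
The same integration by parts shows that each $u\in H^1(M)$ is a weak
solution with data $(\cL u,\cK u_0)$. So \eqref{intest} and
\eqref{mainest} give \eqref{global}, with $\HH=H^1(M)$ and $S$ the
inclusion in $L^2(M)$. The space $\cN$ is finite dimensional, by the
estimate of Corollary~\ref{coker} and Rellich's theorem.
\end{proof}

\begin{Remark}
On a non-compact manifold, \eqref{global} is a condition at infinity.
In \cite[\S\S8,9]{BC} such control is obtained from weighted Poincar\'e
and Schr\"odinger--Lichnerowicz inequalities. We have not revisited that
part of the theory, nor the positive mass theorems which rest on it.
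\end{Remark}

\end{document}
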